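\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title[Element Centralizers in Finite Coxeter Groups]
{A Short Proof of the Splitting Theorem for Element Centralizers in
Finite Coxeter Groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be an element of a finite Coxeter group $W$, with parabolic
closure $V$. Konvalinka, Pfeiffer and R\"over showed that $C_W(w)$ is an
extension of $C_V(w)$ by $N_W(V)/V$, and that it splits apart from
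exceptions caused by parabolic subgroups of type $D$. We give a short
proof which needs no computer calculation and no list of the conjugacy
classes of an exceptional group. The theorem that cuspidal classes never
fuse, on which the original proof rests, comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group with simple reflections $S$. The
parabolic subgroups of $W$ are the conjugates of the groups
$W_J=\langle J\rangle$, $J\subseteq S$. Howlett~\cite{Howlett} proved that
each of them has a complement in its normalizer. The centralizer of an
involution is such a normalizer (see~\cite{PR}), and so inherits a
semidirect product decomposition. Konvalinka, Pfeiffer and
R\"over~\cite{KPR} extended this to arbitrary elements, with the exception
of those in certain classes which they call \emph{non-compliant}
(Definition~\ref{def:nc}). The following statement combines their
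Theorem~1.1 with the converse in their Section~4.6.

\begin{Theorem}\label{thm:main}
Let $w$ be an element of a finite Coxeter group $W$, and let $V$ be the
smallest parabolic subgroup containing $w$.
\begin{enumerate}
\item $C_V(w)$ is normal in $C_W(w)$, and $C_W(w)/C_V(w)\cong N_W(V)/V$.
\item $C_V(w)$ has a complement in $C_W(w)$, necessarily isomorphic to
$N_W(V)/V$, if and only if $w$ does not lie in a non-compliant class.
\end{enumerate}
\end{Theorem}

In~\cite{KPR}, part~(i) is deduced from the theorem of Geck and Pfeiffer
that cuspidal classes never fuse \cite[Theorem~3.2.11]{GP}, which depends
on a description of the cuspidal classes in every type. For Weyl groups,
Adams, He and Nie \cite[\S7]{AHN} later gave a general proof of non-fusion
by means of Kac diagrams of elements of semisimple groups. Part~(ii) is
proved in~\cite{KPR} by writing down generators of a complement in types
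$A$, $B$ and $D$, and by a computer search through the classes of the
exceptional groups. We know of no other proof of it.

Here we obtain both parts from one construction. Whether an element of
$N_W(V)$ commutes with $w$ is decided on the span of the roots of $V$, so
we can work with automorphisms of that root system and largely forget
$W$. On an irreducible component, such an automorphism is nearly always
an element of $V$ up to sign, and signs commute with $w$. Only components
of type $D_n$, $n$ even, need more attention. The proof uses the
classification of Coxeter graphs, as the statement suggests it must. The
only conjugacy classes it needs are those of permutations and signed
permutations.

The complement (P2) below is Howlett's, and the action of a normalizer on
the span of the roots is studied in detail in~\cite{DPR}. Adjusting
Howlett's complement by longest elements, or by a sign change on an odd
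number of coordinates, is an idea of \cite[\S\S4.2--4.5]{KPR}, where it is
applied to generators inside each group $W$. The parity argument in
Section~\ref{sec:nc} is also taken from~\cite{KPR}. No result of that
paper is assumed.

We prove part~(i) in Section~\ref{sec:cent} and part~(ii) in
Section~\ref{sec:comp}. In Section~\ref{sec:app} we recover the
non-fusion theorem and the list of non-compliant classes of the
exceptional groups.

\section{Preliminaries.}

Let $W$ act on the Euclidean space $U$ spanned by its roots, all taken of
the same length. For $J\subseteq S$, let $U_J$ be the span of the roots
of $W_J$. The group $W_J$ has fixed space $U_J^\perp$, and we identify it
with its restriction to $U_J$. Let $G_J$ be the group of isometries of
$U_J$ that permute the roots of $W_J$. Let $\Gamma_J$ be the subgroup
permuting the simple roots, which is the symmetry group of the Coxeter
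graph of $J$. For connected $J$, put $Z_J=\{1\}$ if $W_J$ contains the
scalar $-1$ on $U_J$, and $Z_J=\{\pm1\}$ otherwise.

We use four textbook facts; see \cite[Chapters~1 and~2]{Hum} and
\cite[Chapter~VI, \S4]{Bou}.
\begin{itemize}
\item[(P1)] The parabolic subgroups are the pointwise stabilizers of
subspaces of $U$.
\item[(P2)] $G_J=W_J\rtimes\Gamma_J$, since $W_J$ is simply transitive on
its simple systems.
\item[(P3)] A connected Coxeter graph of finite type is a tree. If it is
not of type $A$, it has either a single branch node or a single edge with
label greater than~$3$, but not both.
\item[(P4)] If $J$ is connected, then $G_J=W_J\times Z_J$, unless $J$ has
type $F_4$, or type $D_n$ or $I_2(n)$ with $n$ even. (Here $B_2=I_2(4)$.)
\end{itemize}
Indeed, outside the types excluded in (P4), the graphs with a nontrivial
symmetry are $A_n$ ($n\geq2$), $E_6$, and $D_n$, $I_2(n)$ with $n$ odd.
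For these, the symmetry is the negative of the longest element.

\begin{Lemma}\label{la:closure}
Let $X$ be the fixed space of $w\in W$. Then the smallest parabolic
subgroup $V$ containing $w$ is the pointwise stabilizer of $X$, and $X$ is
the fixed space of $V$. The normalizer $N_W(V)$ is the setwise stabilizer
of $X$, and it contains $C_W(w)$.
\end{Lemma}

\begin{proof}
The pointwise stabilizer of a subspace $Y$ contains $w$ exactly when
$Y\subseteq X$, so (P1) gives the first claim. As $w\in V$, the group $V$
fixes no vector outside $X$. Thus $V$ and $X$ determine each other and
have the same stabilizer in $W$. Finally, $C_W(w)$ preserves $X$.
\end{proof}

\subsection{Type \texorpdfstring{$D$}{D}.}
The group $W(B_n)$ consists of the signed permutations of an orthonormal
basis $e_1,\dots,e_n$. A cycle of a signed permutation is \emph{positive}
or \emph{negative} according to the product of its signs. The lengths and
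signs of the cycles determine the conjugacy class in $W(B_n)$. A positive
cycle of length $l$ contributes a factor $x^l-1$ to the characteristic
polynomial. A negative one contributes $x^l+1$, and its $l$th power is
$-1$ on its $l$ coordinates.

The subgroup $W(D_n)$ of index $2$ consists of the elements with an even
number of minus signs, or equivalently of negative cycles. Its simple
reflections are the transpositions $s_i=(i,i+1)$ and the reflection $u$
interchanging $e_1$ and $-e_2$. If $J$ has type $D_n$ with $n>4$, then
$\Gamma_J$ is generated by the sign change of $e_1$, so $G_J=W(B_n)$. If
$n=4$, then $\Gamma_J\cong\Sym_3$ fixes $s_2$ and permutes $u,s_1,s_3$.

\begin{Definition}[{\cite[\S4.3]{KPR}}]\label{def:nc}
An element $w\in W$, and its class, are \emph{non-compliant} if $w$ lies
in a parabolic subgroup $D\times P$, where $D$ is an irreducible factor of
type $D_n$, and the component of $w$ in $D$ has
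\begin{itemize}
\item exactly one positive cycle, which has odd length, and
\item at least one negative cycle, all negative cycles having even length.
\end{itemize}
\end{Definition}

The number of negative cycles is then even, so $n$ is odd and $n\geq5$.

\section{Centralizers.}\label{sec:cent}

Fix $w\in W$, let $V$ and $X$ be as in Lemma~\ref{la:closure}, and put
$N=N_W(V)$. If $W$ is a direct product of Coxeter groups, then $V$, $N$
and $C_W(w)$ decompose accordingly, and $w$ is non-compliant exactly when
one of its components is. We therefore assume that $W$ is irreducible.
After a conjugation, $V=W_J$ for some $J\subseteq S$, and then
$X=U_J^\perp$.

Write $J=L\sqcup K$, where $L$ is the union of the components of $J$ of
type $A$. By (P3) for $S$, the set $K$ is connected or empty. We have
\[
U=U_L\oplus U_K\oplus X,\qquad w=ab\quad(a\in W_L,\ b\in W_K),
\]
and $w$ has no nonzero fixed vector in $U_L$ or $U_K$. The group $N$
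permutes the irreducible components of the root system of $V$ and
preserves their types. Hence it preserves all three summands, and acts on
the first two through $G_L$ and $G_K$.

For $M\in\{L,K\}$, call a set $T_M\subseteq G_M$ a \emph{centralizing
transversal} if its elements commute with $w|_{U_M}$ and, for every
$g\in N$, exactly one of them lies in the coset $W_M\,g|_{U_M}$.

\begin{Lemma}\label{la:glue}
If $T_L$ and $T_K$ are centralizing transversals, then
\[
T=\{g\in N: g|_{U_L}\in T_L,\ g|_{U_K}\in T_K\}
\]
is a transversal for $V$ in $N$ and lies in $C_W(w)$. If $T_L$ and $T_K$
are groups, then $T$ is a complement of $C_V(w)$ in $C_W(w)$.
\end{Lemma}

\begin{proof}
We have $V=W_L\times W_K$, with $W_L$ trivial on $U_K$ and $W_K$ trivial
on $U_L$. So each coset $Vg$ in $N$ contains exactly one element of $T$.
This element commutes with $w$ on $U_L$ and $U_K$ by definition, and on
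$X$ because $w$ is the identity there. If $T_L$ and $T_K$ are groups, then
so is $T$, and $N=V\rtimes T$. Since $T\subseteq C_W(w)\subseteq N$, this
gives $C_W(w)=C_V(w)\rtimes T$.
\end{proof}

\begin{Proposition}\label{pro:local}
Centralizing transversals $T_L$ and $T_K$ exist. Both can be taken to be
groups, except possibly when $K$ has type $D_n$ and all cycles of $b$ have
even length.
\end{Proposition}

\begin{proof}
\emph{The set $L$.} An element of $W(A_r)=\Sym_{r+1}$ with no nonzero
fixed vector in the span of the roots is an $(r+1)$-cycle, and all such
cycles are conjugate. So the $m_r$ components of type $A_r$ can be
identified with one another in such a way that $a$ acts on each of them
as the same cycle. By (P4),
\[
G_L=\prod_r\bigl(W(A_r)\times Z_{A_r}\bigr)\wr\Sym_{m_r}.
\]
The subgroup $T_L=\prod_r Z_{A_r}\wr\Sym_{m_r}$ is a complement of $W_L$.
It only permutes the components and multiplies them by signs, so it
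commutes with $a$.

\emph{The set $K$, not of type $D$.} If $K$ is empty there is nothing to
do. If $G_K=W_K\times Z_K$, take $T_K=Z_K$. By (P4), what remains is $F_4$
and $I_2(n)$ with $n$ even. Here the nontrivial symmetry of $K$
interchanges the two ends of an edge with even label. These two
reflections are not conjugate in $W$: deleting the edge cuts the tree $S$
in two, and sending one part to $1$ and the other to $-1$ defines a
homomorphism $W\to\{\pm1\}$. By (P2), $N$ therefore acts on $U_K$ through
$W_K$, and we take $T_K=\{1\}$.

\emph{The set $K$, of type $D_n$.} All cycles of $b$ are negative, as $b$
has no nonzero fixed vector in $U_K$. Any one cycle $z$, extended by the
identity, commutes with $b$ and lies in $W(B_n)\setminus W(D_n)$.

For $n>4$ we can therefore take $T_K=\{1,z\}$. If some cycle $z$ has odd
length $l$, then $z^l$ is an involution outside $W(D_n)$, and we take the
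group $\{1,z^l\}$ instead.

For $n=4$, the element $z$ shows that the class of $b$ under $W(B_4)$ is a
single class under $W_K$. Thus the elements of $W_K$ with no nonzero fixed
vector form three classes, with cycle lengths $1111$, $31$ and $22$. Their
orders are $2$, $6$ and $4$, so each class is stable under $G_K$. Hence
every coset of $W_K$ in $G_K$ contains an element commuting with $b$,
which gives $T_K$. The first two classes contain $-1$ and
$(us_1s_3)s_2$, respectively. Both elements commute with $\Gamma_K$, so in
these two cases we take for $T_K$ a $W_K$-conjugate of $\Gamma_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{la:closure} we have a homomorphism $C_W(w)\to N/V$ with
kernel $C_V(w)$. It is surjective by Lemma~\ref{la:glue} and
Proposition~\ref{pro:local}.
\end{proof}

\section{Complements.}\label{sec:comp}

Lemma~\ref{la:glue} and Proposition~\ref{pro:local} provide a complement
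in all cases but one. The next result settles that case, and so proves
the existence statement in Theorem~\ref{thm:main}(ii).

\begin{Proposition}\label{pro:even}
Suppose that $K$ has type $D_n$ and all cycles of $b$ have even length.
Then either $w$ is non-compliant, or $N$ acts on $U_K$ through $W_K$, so
that the group $\{1\}$ is a centralizing transversal for $K$.
\end{Proposition}

The hypothesis on $b$ says that $-1$ is not an eigenvalue, so it does not
depend on the choice of coordinates. It forces $n$ to be even. As $S$ has
a branch node, $W$ has type $D_p$ or $E_p$, and we prove the proposition
for each in turn.

\subsection{Type \texorpdfstring{$D$}{D}.}
Here $K=\{u,s_1,\dots,s_{n-1}\}$, and $W_L$ is the product of the
symmetric groups on the blocks $B_1,\dots,B_t$ of a partition of
$\{n+1,\dots,p\}$. The element $w$ has one positive cycle on each block,
and the vectors $f_i=\sum_{j\in B_i}e_j$ form a basis of $X$.

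Suppose some $|B_i|$ is odd. The pointwise stabilizer of
$\{f_j:j\neq i\}$ is the parabolic subgroup
$W(D_{n+|B_i|})\times\prod_{j\neq i}\Sym_{B_j}$, and it shows that $w$ is
non-compliant.

Suppose all $|B_i|$ are even, and let $g\in N$. The vector
$g(e_{n+1}+\dots+e_p)$ lies in $X$, so it is constant on blocks and has an
even number of entries $-1$. Thus $g$ changes an even number of signs
among the last $p-n$ coordinates, and hence also among the first $n$. So
$g|_{U_K}\in W_K$.

\subsection{Exceptional Types.}\label{sec:exc}
Label the graph $E_p$ as the path $1,3,4,\dots,p$ with the node $2$ joined
to $4$. Then $K=\{2,3,4,5\}$ or $K=\{2,\dots,7\}$.

Put $s=1$ in the first case, and $s=8$ in the second case if $p=8$. The
only neighbor of $s$ lies in $K$, so $K\cup\{s\}$ is a component of
$J\cup\{s\}$. It has type $D_{n+1}$, and in it $b$ acquires one positive
cycle of length $1$. Thus $w$ is non-compliant.

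This leaves $J=K$ of type $D_6$ in $E_7$. Now $X$ is a line and
$-1\in W$. For $g\in N$, one of $\pm g$ fixes $X$ pointwise and so lies in
$V=W_K$. Since $-1|_{U_K}\in W_K$, we get $g|_{U_K}\in W_K$. This proves
Proposition~\ref{pro:even}.\qed

\subsection{Non-compliance.}\label{sec:nc}
The converse completes the proof of Theorem~\ref{thm:main}.

\begin{Proposition}
If $w$ is non-compliant, then $C_V(w)$ has no complement in $C_W(w)$.
\end{Proposition}

\begin{proof}
Take $D\times P$ as in Definition~\ref{def:nc}. Choose the coordinates for
$D$ so that the negative cycles of $w$ occupy $e_1,\dots,e_k$ and the
positive cycle permutes $e_{k+1},\dots,e_n$ without signs. Then
$X=\R f\oplus Y$, where $f=e_{k+1}+\dots+e_n$ and $Y$ is orthogonal to all
$e_i$. The group $V$ lies in $D\times P$ and fixes $f$, so it acts on
$e_1,\dots,e_k$ through $W(D_k)$. As $n-k$ is odd, $D$ contains the
involution $g$ that changes the signs of $e_1$ and $e_{k+1},\dots,e_n$. It
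preserves $X$, so $g\in N$.

Suppose $H$ is a complement. By part~(i), $N=V\rtimes H$. So $H$ contains
an element $h\in Vg$, and $h^2\in V\cap H=1$. On $e_1,\dots,e_k$ the
element $h$ has an odd number of negative cycles, and these have length
$1$ because $h^2=1$. Hence the set $\{i\leq k: he_i=-e_i\}$ has odd size.
But $h$ commutes with $w$, so this set is a union of negative cycles of
$w$, all of even length. This is a contradiction.
\end{proof}

\section{Applications.}\label{sec:app}

Since we have not used the non-fusion theorem, we can deduce it.

\begin{Corollary}[{\cite[Theorem 3.2.11]{GP}}]
Suppose $w\in W_J$ lies in no proper parabolic subgroup of $W_J$. Then
every $W$-conjugate of $w$ in $W_J$ is a $W_J$-conjugate of $w$.
\end{Corollary}

\begin{proof}
By (P1) for $W_J$ we have $X=U_J^\perp$, so $V=W_J$. If $gwg^{-1}\in W_J$,
then its fixed space $gX$ contains $X$ and hence equals $X$. Thus
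$g\in N=W_J\,C_W(w)$, by Theorem~\ref{thm:main}(i).
\end{proof}

The non-compliant classes of the exceptional groups, tabulated in
\cite[\S4.5]{KPR}, can also be read off. By Theorem~\ref{thm:main} and
Proposition~\ref{pro:local}, they all arise in Section~\ref{sec:exc}.
Either $b$ has cycle lengths $22$ in $D_4$ and $L\subseteq\{7,8\}$, or $b$
has cycle lengths $42$ in $D_6$ and $W$ has type $E_8$. The choices
$L=\{7\}$ and $L=\{8\}$ are conjugate under $W_{\{7,8\}}$, which
centralizes $b$. This leaves one class in $E_6$, two in $E_7$ and four in
$E_8$.

\end{document}
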